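# SMALL DEVIATIONS OF INFINITELY DIVISIBLE PROCESSES WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

We study the small deviation problem for nonsymmetric infinitely divisible processes in arbitrary norms. For a class containing all stable and tempered stable laws, we give a necessary and sufficient condition for the centered ball to be the most likely one, up to constants in the radius and the exponent that do not depend on the norm. The condition involves only one-dimensional projections. In particular, every strictly $\alpha$-stable process with $1<\alpha<2$ has the small deviation rate of its symmetrization, in every norm.

For index larger than one, we also describe the likely shifted balls, and we treat Lévy measures of arbitrary shape up to logarithmic factors.

## 1. Introduction and results.

1.1. *Motivation and notation.* Let $X$ be a random element of a separable Banach space, for instance a process whose paths are measured in a given norm. Its small deviation problem asks for the order of
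$$\phi(\varepsilon):=-\log\mathbb P(\|X\|\le\varepsilon)\qquad\text{as }\varepsilon\to0.$$
General tools exist for two classes of laws. For Gaussian measures, $\phi$ is determined by metric entropy [10, 13] and, without regularity assumptions, by entropy and local widths [19]. For symmetric stable measures, there are entropy estimates [14, 5], chaining estimates [4] and wavelet methods [16]. All of them rest on symmetry: a symmetric stable vector is a mixture of centered Gaussian ones, so that Anderson's inequality [1] applies.

Without symmetry, one has to know where the likely balls lie. Aurzada and Dereich [3] answered this for real Lévy processes in the supremum norm, by combining an Esscher transform with exit time arguments. Simon [25] treated stable processes in $p$-variation. These methods use the independence of increments in time. Lower bounds for nonsymmetric densities on $\mathbb R^d$ are available [8], but their constants depend on $d$. For general norms, we know of no quantitative result apart from worst-case bounds such as [23].

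Let $\tilde X=X-X'$, where $X'$ is an independent copy of $X$, and let $\tilde\phi$ be its small deviation function. For every symmetric convex set $K$ and every $y$,
$$\mathbb P(\tilde X\in2K)\ge\mathbb P(X\in y+K)^2. \tag{1}$$
Our aim is to reverse (1). For example, we prove that every strictly $\alpha$-stable vector with $1<\alpha<2$ satisfies
$$\tfrac12\tilde\phi(2\varepsilon)\le\phi(\varepsilon)\le C\big(1+\tilde\phi(\varepsilon/C)\big)\qquad\text{for all }\varepsilon>0, \tag{2}$$
where $C$ depends only on $\alpha$.

Throughout, $E$ is a separable Banach space or $\mathbb R^{\mathbb N}$, and $K\subset E$ is closed, convex and symmetric, with polar $K^\circ\subset E^*$. The choice $E=\mathbb R^{\mathbb N}$ covers the supremum and $p$-variation balls of càdlàg processes. The vector $X$ is infinitely divisible in $E$, with Lévy measure $\nu$ and Gaussian component $G_0$, and $(X_s)$ is the Lévy process with $X_1=X$. For $t\in E^*$, set $\sigma^2(t)=\mathbb E\,t(G_0)^2$ and
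$$\Psi(t):=\sigma^2(t)+\int 1\wedge t(x)^2\,\nu(dx).$$
The function $\sqrt\Psi$ is subadditive, and $\Psi$ is continuous and nondecreasing along rays. Esseen's inequality ([21], Chapter III) states that, with a universal constant,
$$\sup_{z}\mathbb P(z\le t(X_s)\le z+1)\le C\,(s\Psi(t))^{-1/2}. \tag{3}$$
We write $f\approx g$ if $f/g$ stays bounded away from $0$ and $\infty$, and $\alpha'=\alpha/(\alpha-1)$. The letters $g,g_i$ denote independent standard normal variables, $\xi_i$ denote independent random signs, and $\mu=\mathbb E|g|$.

Section 1.2 introduces our assumptions and Section 1.3 states the results. Examples are given in Section 2. Sections 3 and 4 develop the two tools, and Sections 5 and 6 complete the proofs.

1.2. *The class of laws.* We use two conditions.

- **(G)** There is a measure $\rho$ on $E\setminus\{0\}$ with $\nu(A)=\int\mathbb P(|g|x\in A)\,\rho(dx)$.
- **(S)** There are $\alpha\in(0,2]$ and $a\in(0,1]$ with $\Psi(ut)\ge a\,u^\alpha\Psi(t)$ for all $u\ge1$ and $t\in E^*$.

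In $\mathbb R^d$, laws satisfying (G) are called of generalized type G [17]. Condition (S) is the usual weak lower scaling condition. Both are preserved by shifts and by linear maps.

EXAMPLE 1.1. Let $\nu$ have radial densities $r^{-1-\alpha}q(r,\theta)$, with $q(\cdot,\theta)$ completely monotone. Then (G) holds because $e^{-r}$ is a mixture of the functions $e^{-cr^2}$. Since $q$ is nonincreasing in $r$, (S) holds with $a=1$. This covers all stable laws and all tempered stable laws [22], with any skewness, drift and Gaussian component.

1.3. *Main results.* We begin with two propositions in a finite-dimensional normed space with dual unit ball $T$. For a random vector $Y$, let
$$\Lambda(Y):=-\log\mathbb Ee^{-\|Y\|},\qquad D(Y):=\max_{t\in T}\big(-\log\mathbb Ee^{-t(Y)}\big).$$
The second quantity is the cost of the best Esscher transform.

PROPOSITION 1.2. *Let $Y$ be log-concave. Let $G$ be a centered Gaussian vector with $\mathbb Eh(Y-\mathbb EY)\le\mathbb Eh(G)$ for all convex $h$. Then*
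$$D(Y)\le\Lambda(Y)\le3D(Y)+4\Lambda(G).$$

Under (G), we can realize $X$ by means of a Poisson configuration $\omega=(x_i)$ with intensity $\rho$:
$$X=m(\omega)+G_0+\sum_i(|g_i|-\mu)x_i,\qquad m(\omega)=b+\mu\int x\,\big(\omega(dx)-\mathbb 1_{\{\|x\|\le1\}}\rho(dx)\big). \tag{4}$$
Given $\omega$, the vector $X$ is log-concave, and Proposition 1.2 applies with $G=G_0+\sum g_ix_i$; see Lemma 3.1. Let $\Gamma(\omega)$ and $D(\omega)$ denote $\Lambda(G)$ and $D(X)$ computed conditionally on $\omega$. The second proposition shows that enough configurations make both small.

PROPOSITION 1.3. *Assume* (G) *and* (S)*, and let $p\in(0,1)$. There are $C_0,C_1\ge1$, depending only on $\alpha,a,p$, with the following property. If $n\ge1$, $N=C_0n$, $\Lambda(\tilde X)\le2n$ and $\mathbb P(t(X_{1/N})\le1)\ge p$ for all $t\in T$, then*
$$\mathbb P\big(\Gamma(\omega)\le3n,\ D(\omega)\le C_1n\big)\ge e^{-C_1n}.$$

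Together, they give our main theorem.

THEOREM 1.4. *Assume* (G) *and* (S)*, and let $p\in(0,1)$. There is $C=C(\alpha,a,p)$ such that, for all $K$ and $N\ge C$, the conditions*
$$\mathbb P(\tilde X\in K)\ge e^{-N/C}\qquad\text{and}\qquad\inf_{t\in K^\circ}\mathbb P\big(t(X_{1/N})\le1/N\big)\ge p$$
*imply $\mathbb P(X\in CK)\ge e^{-CN}$.*

PROOF. By separability, $K=\{x:|t_j(x)|\le1\text{ for all }j\}$ for a sequence $t_j\in K^\circ$. Take $C\ge C_0$ and $n=N/C_0$. The vector $Y=(t_j(X))_{j\le k}$, with the norm $n\|\cdot\|_\infty$, satisfies the assumptions of Proposition 1.3. Proposition 1.2 then gives $\Lambda(Y)\le C_2n$ with $C_2=4C_1+12$. Hence
$$\mathbb P(\|Y\|_\infty\le2C_2)\ge e^{-C_2n}-e^{-2C_2n}\ge e^{-2C_2n}.$$
Let $k\to\infty$. □

This leads to an exact criterion for Anderson's inequality to hold up to constants.

THEOREM 1.5. *Under* (G) *and* (S)*, the following are equivalent.*

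(i) $\inf\{\mathbb P(t(X_s)\le0):t\in E^*,\ 0<s\le1\}>0$.

(ii) *There is $C$ such that, for all $K$, all $y\in E$ and $0<s\le1$,*
$$\mathbb P(X_s\in CK)\ge C^{-1}\,\mathbb P(X_s\in y+K)^C.$$

*In this case* (2) *holds. The constants depend only on $\alpha$, $a$ and the infimum in* (i).

If $\alpha>1$ and $X$ is centered, that is, $\mathbb E\,t(X)=0$ for all $t$, then (i) is automatic (Lemma 6.1). We can then treat all centers. Let
$$K_n:=\{y:|t(y)|\le1\text{ for all }t\in K^\circ\text{ with }\Psi(nt)\le n\}.$$
For Gaussian $X$, this set is comparable to the sum of $K$ and the Cameron–Martin ball of radius $\sqrt n$. Let $\Sigma_k$ be the set of sums of at most $k$ elements of the support of $\nu$.

THEOREM 1.6. *Let $X$ be centered and satisfy* (G) *and* (S) *with $\alpha>1$. There is $C=C(\alpha,a)$ such that, for all $K$ and $n\ge1$:*

(a) *If $\mathbb P(\tilde X\in K)\ge e^{-n}$ and $y\in K_n$, then $\mathbb P(X\in y+CK)\ge e^{-Cn}$.*

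(b) *If $\mathbb P(X\in y+K)\ge e^{-n}$, then $\mathbb P(\tilde X\in2K)\ge e^{-2n}$ and $y\in\Sigma_{Cn}+C\log(en)K_n$.*

Thus, three effects decide whether a ball is likely:

- the *oscillations*, measured by the symmetrized law;
- the *tilting of the small jumps*, which moves the center within $K_n$;
- *few large jumps*, which move it within $\Sigma_{Cn}$.

Finally, (G) can be dropped at the price of logarithms.

THEOREM 1.7. *Let $E$ be a Banach space with unit ball $U$. Let $X$ satisfy* (S) *with $\alpha>1$, $\mathbb E\|X\|<\infty$ and $\mathbb EX=0$. Set $n=1+\tilde\phi(\varepsilon)$, $\ell=\log(n/\varepsilon)$ and $\beta=6+\alpha'$. Then, for all sufficiently small $\varepsilon$ and all $y\in(\varepsilon U)_n$,*
$$\mathbb P(\|X-y\|\le\varepsilon\ell^\beta)\ge\exp(-n\ell^\beta).$$
*In particular, $\tilde\phi(\varepsilon)=\varepsilon^{-\tau+o(1)}$ implies $\phi(\varepsilon)=\varepsilon^{-\tau+o(1)}$.*

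We do not know whether the logarithms in Theorems 1.6(b) and 1.7 are needed. We also do not determine the rate when $\alpha\le1$ and the drift dominates, as it does in the examples of [3] with rate $\varepsilon^{-1}|\log\varepsilon|$.

## 2. Examples.

2.1. *Stable measures.* If $X$ is strictly $\alpha$-stable, then the probability in Theorem 1.5(i) does not depend on $s$. For $\alpha\ne1$ and nondegenerate $t(X)$ with skewness parameter $\beta(t)$, Zolotarev's formula [26] reads
$$\mathbb P(t(X)\le0)=\frac12-\frac1{\pi\alpha}\arctan\Big(\beta(t)\tan\frac{\pi\alpha}2\Big).$$
For $\alpha>1$, this is at least $1-1/\alpha$.

COROLLARY 2.1. *Inequality* (2) *holds for every strictly $\alpha$-stable vector with $1<\alpha<2$, with $C=C(\alpha)$. For $\alpha<1$, it holds whenever $\sup_t|\beta(t)|<1$.*

Known rates for symmetric stable processes therefore carry over to skewed ones.

EXAMPLE 2.2. Let $1<\alpha<2$ and $t(X)=\int ut\,dM$ for $t\in E^*$. Here, $M$ is a strictly $\alpha$-stable random measure with finite control measure and arbitrary skewness. Suppose that the entropy numbers of $u$, as an operator into $L_\alpha$ and into $L_\infty$, are both of order $n^{1/\alpha-1-1/\tau}$. Then $\tilde\phi(\varepsilon)\approx\varepsilon^{-\tau}$ by [14] and [5], Theorem 1.3. Hence $\phi(\varepsilon)\approx\varepsilon^{-\tau}$.

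EXAMPLE 2.3. Let $L$ be a strictly $\alpha$-stable Lévy process, $0<\alpha<2$, such that neither $L$ nor $-L$ is a subordinator. Every integral $\int f\,dL$ has skewness at most that of $L$ in modulus. For $\alpha=1$, the same holds for the ratio of location to scale. So (i) holds, and (2) is valid for every process $\int k(\cdot,r)\,dL_r$ in every norm. For instance, the rate $\varepsilon^{-1/H}$ of the Riemann–Liouville process with $H>1/\alpha$ in the supremum norm [16] does not depend on the skewness.

2.2. *Lévy processes with drift in general norms.* Let $L$ be any real Lévy process satisfying (S) with $\alpha>1$, and let $\Psi_L$ be its function $\Psi$. Let $X=\int_0^1k(r)\,dL_r$ be an integrable vector in a Banach space. Then $\Psi(t)=\int_0^1\Psi_L(t(k(r)))\,dr$, so $X$ satisfies (S).

Since $\Psi_L(u)\ge c|u|^\alpha$ for $|u|\ge1$, Hölder's inequality gives
$$|t(\mathbb EX)|\le C\big(1+\Psi(t)^{1/\alpha}\big).$$
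Thus, $\mathbb EX\in K_n$ for all $K$ and all $n\ge n_0(L)$. By Theorem 1.7, a polynomial small deviation exponent of $\tilde X$ is also that of $X$. If $L$ satisfies (G), then Theorem 1.6 gives (2).

For the Lévy process itself, with polynomial Lévy measure and the supremum norm, it was observed in [3] that drift and asymmetry do not matter when $\alpha>1$. We see that this is true for all kernels and norms.

2.3. *Shifted balls.*

EXAMPLE 2.4. In the setting of Example 2.2, but without the entropy assumption, we have $\Psi(t)=c\|ut\|_\alpha^\alpha$. If $t(y)=\int h\cdot ut$ for all $t$, then $y\in K_n$ as soon as $n\ge C\|h\|_{\alpha'}^{\alpha'}$. This yields an inequality of Cameron–Martin type,
$$-\log\mathbb P(\|X-y\|\le C\varepsilon)\le C\big(1+\tilde\phi(\varepsilon)+\|h\|_{\alpha'}^{\alpha'}\big).$$
The exponent $\alpha'$ is optimal, as the light tail of a totally skewed variable shows. See [11] for Gaussian shifted balls and [24] for symmetric stable Lévy processes.

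REMARK 2.5. Large jumps can indeed be used as in Theorem 1.6(b). Let $z=z_1+\dots+z_k$, where $\nu(z_i+K/k)\ge p$ for each $i$. Choose measures $\pi_i\le\nu/k$ of mass $p/k$ on these sets, and add to $X$ one independent jump from each normalized $\pi_i$. The new law of the jumps has a density with second moment at most $(1+k/p)^k$. Therefore,
$$\mathbb P(X\in y+z+2K)\ge(1+k/p)^{-k}\,\mathbb P(X\in y+K)^2.$$

2.4. *A lattice obstruction.* Condition (i) alone does not give (ii) with uniform constants. Let $X$ be the real compound Poisson variable with jumps $1+m$ at rate $(m-1)/4$ and $1-m$ at rate $(m+1)/4$, where $m\ge2$. It is centered, and (i) holds uniformly in $m$ by a fourth moment bound.

However, $X=0$ forces the number of jumps to be divisible by $m$. So $\mathbb P(X=0)\le2e^{-cm}$, whereas the most likely value has probability at least $c/m$.

## 3. Esscher term.

In this section, we prove Proposition 1.2. It is a dimension-free relative of Fradelizi's comparison [6] between the value of a log-concave density at its barycenter and its maximum. We use the entropy inequality
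$$\mathbb E_{\mathbb Q}Z\le H(\mathbb Q|\mathbb P)+\log\mathbb Ee^Z. \tag{5}$$

PROOF OF PROPOSITION 1.2. The lower bound is clear. Let $t^*$ attain $D(Y)$, let $d\mathbb Q/d\mathbb P$ be proportional to $e^{-t^*(Y)}$, and set $v=\mathbb E_{\mathbb Q}Y$ and $H=H(\mathbb Q|\mathbb P)$. The gradient at $t^*$ of the maximized function is $v$. Hence $t^*(v)=\|v\|$ and
$$D(Y)=H+\|v\|. \tag{6}$$
The function $W(y)=\Lambda(Y-y)$ is 1-Lipschitz, and it is convex by Prékopa's theorem. Thus,
$$\Lambda(Y)\le\|v\|+W(v)\le\|v\|+\mathbb E_{\mathbb Q}W(Y).$$
For each $w$, the Lipschitz property gives
$$\mathbb Ee^{W(Y)-2\|Y-w\|}\le e^{W(w)}\,\mathbb Ee^{-\|Y-w\|}=1.$$
Average over $w=\mathbb EY+G$, with $G$ independent of $Y$. This gives $\mathbb Ee^{W(Y)-V(Y-\mathbb EY)}\le1$, where $V(z)=\Lambda(2(G-z))$.

Write $G=S\gamma$ with $\gamma$ standard Gaussian and $S$ linear, and define the convex function
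$$J(z)=\inf_h\{|h|^2/4+\|z-Sh\|\}.$$
By the Cameron–Martin formula and symmetry, $\mathbb Ee^{-2\|G-Sh\|}\ge e^{-|h|^2/2-2\Lambda(G)}$. Hence $V\le2\Lambda(G)+2J$.

Maurey's inequality [18] states that $\mathbb E\exp\inf_h\{f(\gamma-h)+|h|^2/4\}\cdot\mathbb Ee^{-f(\gamma)}\le1$ for measurable $f\ge0$. Together with the convex domination, it gives
$$\mathbb Ee^{J(Y-\mathbb EY)}\le\mathbb Ee^{J(G)}\le e^{\Lambda(G)}.$$
Applying (5) twice, we get
$$\mathbb E_{\mathbb Q}W(Y)\le H+2\Lambda(G)+2(H+\Lambda(G)).$$
Now use (6). □

LEMMA 3.1. *Conditionally on $\omega$, the vector* (4) *satisfies the assumptions of Proposition 1.2 with $G=G_0+\sum g_ix_i$. Moreover, for every $y$,*
$$\Gamma(\omega)\le-3\log\mathbb E\big[e^{-\|X-y\|}\mid\omega\big].$$

PROOF. Almost surely $\sum\|x_i\|^2<\infty$, so all series converge and log-concavity passes to the limit. For a Brownian motion $B$, the Clark–Ocone formula gives $|B_1|-\mu=\int_0^1a_s\,dB_s$ with $|a_s|\le1$. Adding $\int_0^1(1-a_s^2)^{1/2}dB'_s$, with $B'$ an independent Brownian motion, produces a standard normal variable whose conditional mean given $B$ is $|B_1|-\mu$. Doing this for each $i$ proves the convex domination.

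For the second claim, write the right-hand side as $3\lambda$. The difference of two conditionally independent copies of $X$ is distributed as $Z=\sqrt2G_0+\sum\eta_ix_i$, where $\eta_i=|g_i|-|g_i'|$, and $\Lambda(Z)\le2\lambda$. Each $\eta_i$ is symmetric and log-concave, and $|\eta_i|$ has the law of $\sqrt2\min(|g_i|,|g_i'|)$. Hence
$$\mathbb P(|\eta_i|>u)=\mathbb P(|g|>u/\sqrt2)^2\ge\mathbb P(|g|/\sqrt2>u).$$
By Kanter's theorem [9], such coordinatewise comparisons of symmetric log-concave laws extend to all symmetric convex sets in the product. So $\Lambda(G/\sqrt2)\le2\lambda$, and Jensen's inequality gives $\Lambda(G)\le2\sqrt2\lambda$. □

## 4. Uniform laws of large numbers.

We stay in a finite-dimensional normed space. The purpose of this section is to control $\sum f(t(x_i))$ uniformly in $t\in T$, on events of exponentially small probability.

For $A\subset\mathbb R^k$, let $b(A)=\mathbb E\sup_{v\in A}\sum\xi_iv_i$ and $w(A)=\mathbb E\sup_{v\in A}\sum g_iv_i$. Let $B_2$ be the Euclidean unit ball and let $\mathcal N$ denote covering numbers. We use the following facts; the first three are in [12], Chapters 1, 3 and 4.

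- If $F$ is convex and $R$-Lipschitz, and $\zeta=(g_i)$ or $(\xi_i)$, then $\mathbb Ee^{\theta(F(\zeta)-\mathbb EF(\zeta))}\le e^{C\theta^2R^2}$ for all real $\theta$.
- Coordinatewise contractions do not increase $b$. Also, $b(A)\le2w(A)$, and $w(A)\le C\sqrt{\log(k+1)}\,b(A)$ for symmetric $A$.
- Sudakov's inequality: $\log\mathcal N(A,rB_2)\le C\,w(A)^2/r^2$.
- Duality of entropy [2]: $\log\mathcal N(A,CB_2)\le C\log\mathcal N(B_2,A^\circ)$ for compact convex symmetric $A$.

For a finite configuration $(x_i)_{i\le k}$, let $\mathcal T=\{(t(x_i))_{i\le k}:t\in T\}$. Call the configuration *$u$-thin* if $\mathcal T$ is a union of at most $e^u$ sets $A$ with diameter at most $\sqrt u$ and $b(A)\le u$. An infinite configuration is $u$-thin if all its finite parts are. Part (a) of the next lemma is in essence contained in [10] and [19].

LEMMA 4.1. *Let $v,\ell\ge1$.*

(a) *If $\Lambda(\sum g_ix_i)\le v$, then $(x_i)_{i\le k}$ is $Cv$-thin.*

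(b) *If $\Lambda(\sum\xi_ix_i-y)\le v$ for some $y$, and $k$ and all $\|x_i\|$ are at most $e^\ell$, then $(x_i)_{i\le k}$ is $Cv\ell^2$-thin.*

PROOF. In case (a), put $y=0$ and $\zeta=(g_i)$. In case (b), put $\zeta=(\xi_i)$. For $R\ge\sqrt v$, let $F(\zeta)$ be the supremum of $t(\sum\zeta_ix_i-y)$ over those $t\in T$ with $\sum t(x_i)^2\le R^2$. With $\theta=\sqrt v/R\le1$,
$$e^{-v}\le\mathbb Ee^{-\theta F}\le e^{-\theta\mathbb EF+Cv}.$$
Moreover, $F(\zeta)+F(-\zeta)$ is at least twice the same supremum with $y=0$. So $\mathcal T\cap RB_2$ has Gaussian, respectively Bernoulli, width at most $CR\sqrt v$.

A subset of $\mathcal T$ of diameter $R$ lies in a translate of $2(\mathcal T\cap RB_2)$. It therefore remains to bound the covering numbers of $\mathcal T$ at a radius of order $\sqrt v$.

In case (a), the set $2v\mathcal T^\circ$ has Gaussian measure at least $e^{-2v}$. Its shifts by elements of $\sqrt vB_2$ have measure at least $e^{-3v}$. Counting disjoint shifts gives $\log\mathcal N(\sqrt vB_2,4v\mathcal T^\circ)\le3v$, and duality finishes the proof.

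In case (b), Sudakov's inequality gives $\log\mathcal N(\mathcal T\cap RB_2,\frac R8B_2)\le Cv\ell$. Apply this at each of the at most $C\ell$ dyadic scales between $\sqrt v$ and the diameter of $\mathcal T$. □

Call $f:\mathbb R\to\mathbb R$ *admissible* if it is bounded and Lipschitz, and $f(z)=f'(0)z+O(z^2)$ near zero. The function $\chi(z)=\max(-1,\min(z,1))$ and its square are admissible. For a Poisson configuration $\omega$ whose intensity $\rho$ integrates $1\wedge\|x\|^2$, the limit
$$I_\omega(f,t):=\lim_{\delta\to0}\int_{\|x\|>\delta}f(t(x))\,(\omega-\rho)(dx)$$
exists almost surely for all $t$. The next proof uses the classical ghost sample [7], with a quadratic offset as in [15].

LEMMA 4.2. *Let $u\ge1$, and let $\mathcal G$ be a set of configurations with $\mathbb P(\omega\in\mathcal G)\ge e^{-u}$. Assume that the union of any two members of $\mathcal G$ is $u$-thin. For admissible $f$ and $\theta>0$, there is $C=C(f,\theta)$ such that, outside an event of probability $e^{-2u}$, the condition $\omega\in\mathcal G$ implies*
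$$|I_\omega(f,t)|\le\theta\int\chi(t(x))^2\rho(dx)+Cu\qquad\text{for all }t\in T.$$

PROOF. Replace $f$ by small positive and negative multiples of it. It then suffices to consider a 1-Lipschitz $f$ with $|f|\le1/8$, and to show that the event
$$\mathcal B=\Big\{\omega\in\mathcal G,\ \exists t\in T:\ \sum_\omega f(t(x))>\int(f+5f^2)(t(x))\,\rho(dx)+Cu\Big\}$$
has probability at most $e^{-3u}$. Here, sums and integrals are restricted to $\|x\|>\delta$; Fatou's lemma removes this restriction afterwards.

Fix $\omega\in\mathcal B$ with a corresponding $t$, and let $\omega'$ be an independent copy. We have $e^{f+3f^2}-1\le f+5f^2$. By the exponential Chebyshev inequality,
$$\sum_{\omega'}(f+3f^2)(t(x))\le\int(f+5f^2)(t(x))\,\rho(dx)+2u$$
fails with probability at most $e^{-2u}$. So it holds together with $\omega'\in\mathcal G$ with probability at least $e^{-u}-e^{-2u}\ge e^{-2u}$. In that case, the union $(x_i)$ of $\omega$ and $\omega'$ is $u$-thin and $Z>(C-2)u$, where
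$$Z=\sup_{v\in\mathcal T}\sum_i\Big(\xi_i\psi(v_i)-\tfrac32f(v_i)^2\Big),\qquad\psi=f+\tfrac32f^2,$$
and $\xi_i=1$ for $x_i\in\omega$, $\xi_i=-1$ for $x_i\in\omega'$.

Given the union, the $\xi_i$ are independent signs. Let $A$ be one of the covering sets and fix $s\in A$. The supremum over $A$ is at most
$$\sum_i\Big(\xi_i\psi(s_i)-\tfrac34f(s_i)^2\Big)+\tfrac32u+\sup_{v\in A}\sum_i\xi_i\big(\psi(v_i)-\psi(s_i)\big).$$
The exponential of the first term has mean at most one, since $\psi^2/2\le\frac34f^2$. The last term has mean at most $2u$, and it is a convex $2\sqrt u$-Lipschitz function of $\xi$. For large $C$, a union bound over $A$ shows that $Z>(C-2)u$ has conditional probability at most $e^{-5u}$. Thus, $\mathbb P(\mathcal B)e^{-2u}\le e^{-5u}$. □

Unbounded functions can be controlled only after removing some points. We do this by Nikishin's exhaustion argument [20].

LEMMA 4.3. *Assume* (S)*. Let $n,L\ge1$, and let the configuration $(x_i)$ satisfy*
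$$\sum_i\chi(t(x_i))^2\le L(\Psi(t)+n)\qquad\text{for all }t\in T.$$
*There are $C=C(\alpha,a,L)$ and a set $F$ of at most $Cn$ indices such that, for all $t\in T$ with $\Psi(t)\le n$,*
$$\sum_{i\notin F}\log^+|t(x_i)|\le Cn\qquad\text{and, if }\alpha>1,\qquad\sum_{i\notin F}(|t(x_i)|-1)^+\le Cn\log(en).$$

PROOF. Put $q=2/\alpha$ if $\alpha\le1$, and $q=1$ if $\alpha>1$. Call $t\in T$ *local* if $\Psi(t)\le n$. Let $k$ be an integer to be chosen. Call an index set $A$ *bad* if $1\le|A|\le k$ and some local $t$ satisfies $|t(x_i)|\ge(k/|A|)^q$ for all $i\in A$.

Select disjoint bad sets $A_l$, with functionals $t_l$, until none is left or their union has at least $k$ elements. Suppose that the latter happens. Then $k\le\sum|A_l|<2k$. With $w_l=(|A_l|/k)^q$, the random functional $t=\frac12\sum\xi_lw_lt_l$ lies in $T$.

We claim that $\Psi(t)\le Cn$. For $q=2/\alpha$, this follows from
$$\sqrt{\Psi(t)}\le\sum_l(w_l^\alpha n/a)^{1/2}\le2\sqrt{n/a}.$$
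For $\alpha>1$, we use the convex function
$$\bar\Psi(t):=\Psi(t)+2\int(|t(x)|-1)^+\nu(dx).$$
Since $\nu(|t|>u)\le\Psi(t/u)\le u^{-\alpha}\Psi(t)/a$ for $u\ge1$, we have
$$\Psi\le\bar\Psi\le C\Psi, \tag{8}$$
and the claim follows by convexity.

For each $i\in\bigcup A_l$, the inequality $|t(x_i)|\ge1/2$ holds with probability at least $1/2$. So some choice of signs gives $k/8\le L(C+1)n$. This is false if $k$ is a sufficiently large multiple of $n$.

Hence the selection stops with a union $F$ of fewer than $k$ elements, and no bad set is disjoint from $F$. For local $t$ and $j\le k$, the $j$th largest of the values $|t(x_i)|$, $i\notin F$, is then less than $(k/j)^q$. Summing over $j$ gives both bounds. □

## 5. Proofs of Proposition 1.3 and Theorem 1.5.

Note that $\frac12\int\chi(t)^2d\rho\le\int\chi(t)^2d\nu\le\int\chi(t)^2d\rho$, because $\mathbb E\chi(g)^2>1/2$. By Anderson's inequality, $\Gamma$ increases when points are added. Also, $\Gamma(\omega+\omega')\le\Gamma(\omega)+\Gamma(\omega')$. By Lemma 4.1(a), Lemma 4.2 therefore applies to any set $\mathcal G\subset\{\Gamma\le v\}$ of probability at least $e^{-v}$, with $u=Cv$ and $v\ge1$.

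PROOF OF PROPOSITION 1.3. *Step 1: A deterministic estimate.* Let $L=3+\log(2/p)$. By (3), there is $R\ge1$ such that $\mathbb P(-L\le t(X_s)\le1)\le p/4$ whenever $s\Psi(t)=R$. Choose $M\ge1$ with $2R/(aM^\alpha)\le p/4$, and define
$$\kappa(z)=-\log\mathbb Ee^{-z|g|},\qquad f(z)=1-e^{-\kappa(\max(z,-M))}.$$
The function $f$ is admissible and $f'(0)=\mu$. Let
$$\mathcal E(t)=t(b)-\frac{\sigma^2(t)}2+\int\big(f(t(x))-\mu\,t(x)\mathbb 1_{\{\|x\|\le1\}}\big)\rho(dx).$$
Realize $X_{1/N}$ as in (4), with intensity $\rho/N$, and let $A_t$ be the event that none of its points has $t(x)<-M$. Since $f\le1$, the exponential formula for Poisson processes gives
$$\mathcal E(t)\le-N\log\mathbb E\big[e^{-t(X_{1/N})};A_t\big].$$

Let $t\in T$ with $\Psi(t)\le RN$. Then $\mathbb P(A_t^c)\le2\Psi(t/M)/N\le p/4$. So the last expectation is at least $e^{-1}p/2$, and it is at least $e^Lp/2$ if $\Psi(t)=RN$. Hence
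$$\mathcal E(t)\le LN\ \text{ if }\Psi(t)\le RN,\qquad\mathcal E(t)\le-3N\ \text{ if }\Psi(t)=RN. \tag{9}$$

*Step 2: The good configurations.* Let $\Omega=\omega+\omega'$, with $\omega'$ an independent copy of $\omega$. Then $\tilde X$ has the law of $\sqrt2G_0+\sum_\Omega g_ix_i$. Hence $\mathbb Ee^{-\Gamma(\Omega)}\ge e^{-2n}$ and $\mathbb P(\Gamma(\Omega)\le3n)\ge e^{-3n}$.

Apply Lemma 4.2 to $\Omega$ and $\chi^2$. With probability at least $e^{-Cn}$, we have $\Gamma(\Omega)\le3n$ and the assumption of Lemma 4.3 holds for $\Omega$, with a universal constant. Given such an $\Omega$, the configuration $\omega$ avoids the set $F$ of that lemma with probability at least $2^{-Cn}$.

Therefore, with probability at least $e^{-Cn}$, we have $\Gamma(\omega)\le3n$ and
$$\sum_\omega\log^+|t(x)|\le Cn\qquad\text{for all }t\in T\text{ with }\Psi(t)\le n. \tag{10}$$
Apply Lemma 4.2 to this event, with the functions $f$ and $\chi^2$. On a subevent of probability at least $e^{-Cn}$, we have in addition, for all $t\in T$,
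$$I_\omega(f,t)\le\Psi(t)/R+C_0n,\qquad\sum_\omega\chi(t(x))^2\le C(\Psi(t)+n). \tag{11}$$
This defines $C_0\ge1$, and we take $N=C_0n$. The constants in this step do not depend on $N$.

Let $t\in T$ with $\Psi(t)\le RN$, and put $w=(a/(RC_0))^{1/\alpha}$. Then $\Psi(wt)\le n$. Moreover, $\log^+|z|\le\log^+|wz|+\chi(z)^2\log(1/w)$. So (10) and (11) give
$$\sum_\omega\log^+|t(x)|\le C'N \tag{12}$$
with $C'=C'(\alpha,a,p)$.

*Step 3: The conditional Esscher term.* We claim that, for all large $B$ and all real $z$,
$$\kappa(Bz)/B\le f(z)+B^{-1}\log^+z, \tag{13}$$
where $\log^+z=0$ for $z\le1$. Since $\kappa$ is concave, the left-hand side decreases in $B$. Near zero,
$$\kappa(z)=\mu z-\tfrac12(1-\mu^2)z^2+O(z^3),\qquad f(z)=\mu z-\tfrac12z^2+O(z^3).$$
As $3(1-\mu^2)>1$, the claim holds in a neighborhood of zero for all $B\ge3$. As $B\to\infty$, the left-hand side tends to $-\infty$ for $z<0$, and to $0<f(z)$ for $z>0$. By compactness, (13) holds on $[-M,1]$ for large $B$. It extends to $z<-M$ by monotonicity. It extends to $z>1$ because $\kappa(Bz)\le\kappa(B)+\log z$, the density of $|g|$ being decreasing.

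Fix such a $B\ge\max(3,C')$, and consider the concave function
$$\Phi(t)=-\log\mathbb E[e^{-t(X)}\mid\omega]=t(m(\omega))-\frac{\sigma^2(t)}2+\sum_i\big(\kappa(t(x_i))-\mu\,t(x_i)\big).$$
On the event of Step 2, for $t\in T$ with $\Psi(t)\le RN$, the estimates (11)–(13) yield
$$\Phi(Bt)/B\le\mathcal E(t)+I_\omega(f,t)+B^{-1}\sum_\omega\log^+|t(x)|\le\mathcal E(t)+3N.$$
By (9), $\Phi(Bt)\le B(L+3)N$ for these $t$, and $\Phi(Bt)\le0$ if $\Psi(t)=RN$.

If $t\in T$ and $\Psi(t)>RN$, choose $s<1$ with $\Psi(st)=RN$. Concavity and $\Phi(0)=0$ give $\Phi(Bt)\le\Phi(Bst)/s\le0$. Since $T\subset BT$, we conclude that $D(\omega)\le B(L+3)N$. □

PROOF OF THEOREM 1.5. Assume (i), and let $r=\mathbb P(X_s\in y+K)>0$. By (1), Theorem 1.4 applies to $X_s$ and $2K$ with $N=C(1+2\log(1/r))$. This gives (ii). Taking instead $K=\varepsilon U$, with $U$ the unit ball, and $N=C(1+\tilde\phi(\varepsilon))$ gives (2).

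Assume (ii), and let $Z=t(X_s)$. If $\Psi(t)=0$, then $Z$ is constant and (ii) forces $Z=0$. Otherwise, normalize $t$ so that $s\Psi(t)=1$. Removing the jumps larger than one and using Chebyshev's inequality, we find an interval of length $4$ that has probability at least $1/4$. Thus, for $\varepsilon\le1$, some interval of length $2\varepsilon$ has probability at least $\varepsilon/12$. Applying (ii) to slabs gives
$$\mathbb P(|Z|\le\varepsilon)\ge c\,\varepsilon^C\qquad\text{for }\varepsilon\le1, \tag{14}$$
uniformly in $t$ and $s$.

By (G) and (S), $-\log|\mathbb Ee^{iuZ}|\ge s\Psi(ut)/3\ge a|u|^\alpha/3$ for $|u|\ge1$. So each derivative of the density of $Z$ is bounded, uniformly in $t$ and $s$. If (i) failed, a subsequence of these densities would converge locally uniformly to a smooth function that vanishes on $(-\infty,0]$. All derivatives of this function vanish at zero, which contradicts (14). □

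## 6. Proofs of Theorems 1.6 and 1.7.

In this section, $X$ is centered and (S) holds with $\alpha>1$.

LEMMA 6.1. *There are a universal $R\ge1$ and $p=p(\alpha,a)>0$ such that $\mathbb P(t(X_s)\le-1)\ge p$ whenever $s\Psi(t)=R$. Consequently, $\mathbb P(t(X_s)\le0)\ge p$ for all $t$ and $s$.*

PROOF. Let $Z=t(X_s)$. By (3), we can choose $R$ so that $\mathbb P(|Z|\le8)\le1/2$. Then $\mathbb EZ^-=\mathbb E|Z|/2\ge2$.

Let $r=(1+\alpha)/2$. The part of $Z$ without jumps larger than one has variance at most $R$. By the von Bahr–Esseen inequality, the compensated large jumps have $r$th moment at most $2s\int_{|t|>1}|t|^rd\nu$, which is bounded in terms of $\alpha$ and $a$. Hölder's inequality now gives $2\le1+C\,\mathbb P(Z\le-1)^{1-1/r}$. The last claim follows by rescaling $t$. □

PROOF OF THEOREM 1.6(a). Let $N$ be a large multiple of $n$, and let $t\in nK^\circ$.

Suppose first that $\Psi(t)\le RN$, and put $w=(an/(RN))^{1/\alpha}$. Then $\Psi(wt)\le n$, so $|t(y)|\le n/w$. Since $\alpha>1$, this is at most $N$ once $N/n$ is large enough. By Lemma 6.1,
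$$\mathbb P\big(t(X_{1/N}-y/N)\le1\big)\ge p. \tag{15}$$
If $\Psi(t)>RN$, choose $s<1$ with $\Psi(st)=RN$. Then $|st(y)|\le N$ as before, and $st(X_{1/N})\le-1$ with probability at least $p$. So (15) holds again. Apply Theorem 1.4 to $X-y$ and the set $(N/n)K$. □

PROOF OF THEOREM 1.6(b). The first claim is (1). By separability, $K_n=\{|t_j|\le1\text{ for all }j\}$ for a sequence $t_j\in K^\circ$ with $\Psi(nt_j)\le n$.

Realize $X$ by means of a Poisson configuration $\omega$ in $E$ with intensity $\rho$. Fix $k$, and apply the preceding sections to $(t_j(X))_{j\le k}$ with the norm $n\|\cdot\|_\infty$, keeping the notation. Then $\Lambda(X-y)\le2n$, so
$$-\log\mathbb E[e^{-\|X-y\|}\mid\omega]\le3n$$
with probability at least $e^{-3n}$. On this event, $\Gamma(\omega)\le9n$ by Lemma 3.1. By Lemma 4.2, on a subevent $\mathcal G_k$ of probability at least $e^{-Cn}$, we have
$$|I_\omega(\chi,t)|+\sum_\omega\chi(t(x))^2\le C(\Psi(t)+n)\qquad\text{for all }t\in T.$$

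Fix $\omega\in\mathcal G_k$ and let $F$ be as in Lemma 4.3. By (6), there is an Esscher transform $\mathbb Q$ of the conditional law with $H+\|\mathbb E_{\mathbb Q}X-y\|\le3n$. Let $a_i=\mathbb E_{\mathbb Q}|g_i|\ge0$. Since $|g|-\mu$ is dominated by $g$ in the convex order, (5) gives
$$\sum_i(a_i-\mu)^2\le2H\le6n,\qquad|\mathbb E_{\mathbb Q}t(G_0)|\le3n+\sigma^2(t)/2.$$
Let $J=F\cup\{i:|a_i-\mu|>1\}$ and $z_k=\sum_{i\in J}a_ix_i$. Then $|J|\le Cn$, and $z_k\in\Sigma_{Cn}$ by (G).

Write $v_i=t(x_i)$. As $X$ is centered,
$$\begin{aligned}t(\mathbb E_{\mathbb Q}X-z_k)={}&\mu I_\omega(\chi,t)-\mu\int(t-\chi(t))\,d\rho-\mu\sum_{i\in J}\chi(v_i)+\mathbb E_{\mathbb Q}t(G_0)\\&+\sum_{i\notin J}(a_i-\mu)\chi(v_i)+\sum_{i\notin J}a_i\big(v_i-\chi(v_i)\big).\end{aligned}$$
Take $t=nt_j$ with $j\le k$. The first five terms are $O(n)$; we use (S) for the second and the Cauchy–Schwarz inequality for the fifth. The last term is $O(n\log(en))$ by Lemma 4.3. Hence
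$$|t_j(y-z_k)|\le C\log(en)\qquad\text{for }j\le k.$$

With positive probability, $\omega$ lies in infinitely many $\mathcal G_k$. The points $x_i$ tend to zero in $E$, and $a_i\le C\sqrt n$. So the corresponding $z_k$ lie in a compact subset of $\Sigma_{Cn}$. Any limit point $z$ satisfies $y-z\in C\log(en)K_n$. □

PROOF OF THEOREM 1.7. We may assume that $E$ is finite-dimensional, by passing to finitely many terms of a norming sequence of functionals. The constants below depend only on $\alpha$, $a$ and upper bounds for $\mathbb E\|X\|$ and $\sup_{\|t\|\le1}\Psi(t)$.

Multiply the norm by $n/\varepsilon$. Then $\Lambda(\tilde X)\le2n$. Put $m=\lceil n\ell^4\rceil$ and
$$A_s=\{z:|t(z)|\le m\text{ for all }t\in T\text{ with }s\Psi(t)\le m\}.$$
These sets increase with $s$. By (S), $y\in CA_1$.

*Step 1: A rough localization.* Let $s\le1/2$. Let $Z$ be centered and infinitely divisible, with Gaussian variance $s\sigma^2$ and Lévy measure at most $2s\nu$. We claim that
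$$\mathbb P(Z\in C_2\ell A_s)\ge e^{-Cm}. \tag{16}$$

The law of $Z$ is a convolution factor of that of $X$. Hence $\Lambda(\tilde Z)\le4n$ and $\mathbb E\|Z_{1/m}\|\le\mathbb E\|X\|\le Cn/\varepsilon$. Take a Poisson configuration whose intensity is $2m$ times the law of $Z_{1/m}$, and attach random signs to its points. With probability at least $1/(8m)$, each sign occurs exactly $m$ times, and the signed sum then has the law of $\tilde Z$.

Let $\omega$ consist of the points of norm at most $mn/\varepsilon$. This lowers the total intensity by $O(1)$. The functional
$$\Gamma'(\omega)=\inf_z\Lambda\Big(\sum\xi_ix_i-z\Big)$$
is monotone and subadditive in $\omega$, and $\mathbb Ee^{-\Gamma'(\omega)}\ge e^{-4n}/(8m)$. With $v=4n+\log(8m)+1$, the event
$$\mathcal G=\{\Gamma'(\omega)\le v,\ 3m/2\le|\omega|\le3m\}$$
therefore has probability at least $e^{-v}$ for small $\varepsilon$. By Lemma 4.1(b), unions of two members of $\mathcal G$ are $u$-thin with $u=Cn\ell^3=o(m)$.

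Splitting off the large jumps and using (8), we get $m\,\mathbb E\chi(t(Z_{1/m}))^2\le Cs\Psi(t)$. So, by Lemma 4.2, with probability at least $e^{-m}$ we have $\omega\in\mathcal G$ and
$$\sum_\omega\chi(t(x))^2\le C(s\Psi(t)+u)\qquad\text{for all }t\in T.$$
Apply Lemma 4.3 with $s\Psi$ in place of $\Psi$ and $\eta m$ in place of $n$. Here, $\eta$ is a constant so small that $|F|\le m/2$. After rescaling $t$ by a constant factor, we obtain
$$\sum_{i\notin F}|t(x_i)|\le C_2m\ell\qquad\text{whenever }t\in T,\ s\Psi(t)\le m.$$
So the sum of some $m$ points of $\omega$ lies in $C_2\ell A_s$. There are at most $8^m$ choices of these points. Each choice is a sample of $Z_{1/m}$ conditioned on an event of probability $1-O(1/m)$. A union bound gives (16). We may take $C_2$ so large that $y\in C_2\ell A_1$.

*Step 2: Steering.* Let $s\le1/2$ and $z\in C_2\ell A_{2s}$. Let $t^*$ maximize $t(z)-\frac s2\bar\Psi(t)$ on $T$, and put $v^*=\frac s2\nabla\bar\Psi(t^*)$. Optimality gives
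$$\tfrac s2\Psi(t^*)\le t^*(z),\qquad\|z-v^*\|=t^*(z-v^*)\le t^*(z).$$
By (S), $t^*(z)\le Cm\ell\max(1,s\Psi(t^*)/m)^{1/\alpha}$. Hence both $s\Psi(t^*)$ and $\|z-v^*\|$ are at most $Cm\ell^{\alpha'}$.

Now multiply the jump intensity of $X_s$ by $1+\chi(t^*(x))\in[0,2]$, and shift its Gaussian component by $\frac s2\nabla\sigma^2(t^*)$. The density of this change of measure has second moment $e^{s\Psi(t^*)}$. Under the new measure, $X_s=v^*+Z$ with $Z$ as in Step 1. By (16) and the Cauchy–Schwarz inequality,
$$\mathbb P(X_s\in v^*+C_2\ell A_s)\ge\exp(-Cm\ell^{\alpha'}).$$

*Step 3: Iteration.* Write $X$ as a sum of independent increments over the times $1/2,1/4,\dots,2^{-J},2^{-J}$. Apply Step 2 to them in turn. The first target is $y$, and each later target is the remainder $v^*-X_s$ left by the previous increment. Each step costs at most $Cm\ell^{\alpha'}$ in the exponent and in the norm.

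Since $\Psi\le C(n/\varepsilon)^2$ on $T$, we can choose $J\le C\ell$ so that $A_{2^{-J}}$ is the ball of radius $m$. Therefore,
$$\mathbb P\big(\|X-y\|\le Cm\ell^{1+\alpha'}\big)\ge\exp(-Cm\ell^{1+\alpha'}).$$
Returning to the original norm gives the stated bound for small $\varepsilon$. The last assertion of the theorem follows from it and from (1). □
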